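# Bohr–Sommerfeld fibres and holomorphic sections: a short proof by Laurent series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan and Suen showed that the SYZ transform identifies the real and complex quantizations of two classes of Kähler manifolds: semi-flat torus fibrations over compact complete integral affine manifolds, and projective toric manifolds. We give a short elementary proof of both theorems. In the semi-flat case, the theta series converge because their terms have norm at most 1. They span because the largest Laurent term of a holomorphic section peaks on a Bohr–Sommerfeld fibre. The argument also extends to non-compact complete bases.

## 1. The theorem

We work in the two settings of [CS]. Throughout, $x\in\mathbb R^n$, $y\in\mathbb R^n/\mathbb Z^n$, $z=y+ix$, $w_j=e^{-2\pi i z_j}$ and $\partial_j=\partial/\partial x_j$.

**The semi-flat setting.** Let $B$ be a compact, connected, complete integral affine manifold. Thus $B=\mathbb R^n/\Gamma$, with deck group $\Gamma\subset GL_n(\mathbb Z)\ltimes\mathbb R^n$. Let $X=TB/\Lambda\to B$, where $\Lambda$ is the lattice of integral tangent vectors. It has base coordinates $x$, fibre coordinates $y$ and complex coordinates $z$.

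An *integral Hessian metric* $g$ on $B$ is given by local functions $\phi$, with positive definite Hessian $g$, that differ on overlaps by affine functions of integral slope. A *potential* is a function on an open subset of $B$, or of its cover $\mathbb R^n$, that differs locally from these $\phi$ by such an affine function.

The prequantum bundle $L$ is the SYZ transform of the graph of $d\phi$, denoted $\check L_g$ in [CS]. By construction it has a unit frame $\mathbf 1_\psi$ for each potential $\psi$, and

$$\nabla\mathbf 1_\psi=2\pi i\sum_j\partial_j\psi\,dy_j\otimes\mathbf 1_\psi,\qquad \mathbf 1_{\psi+\langle m,x\rangle+c}=e^{2\pi i\langle m,y\rangle}\mathbf 1_\psi \tag{1}$$

for $m\in\mathbb Z^n$ and $c\in\mathbb R$. Its holomorphic structure is $\nabla^{0,1}$.

**The toric setting.** Let $X$ be the projective toric manifold of a lattice polytope $P\subset\mathbb R^n$, with a projective embedding
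$$w\mapsto[\sqrt{c_u}\,w^u]_{u\in P\cap\mathbb Z^n}.$$
Here $c_u\ge0$, and $c_u>0$ at the vertices. Let $L=\mathcal O(1)|_X$, with the Fubini–Study metric and its Chern connection. The fibration is the moment map $\mu:X\to P$, whose fibres are the orbits of the compact torus [F, §4.2]. On the open orbit,

$$\mu=d\Phi(x),\qquad \Phi(x)=\frac1{4\pi}\log\sum_u c_u e^{4\pi\langle u,x\rangle}. \tag{2}$$

**The two quantizations.** The complex quantization is $H^0(X,L)$. A fibre $F$ is *Bohr–Sommerfeld* if the space $V_F$ of parallel sections of $L|_F$ is nonzero, in which case $V_F$ is a line. As in [CS], and following Śniatycki [S], the real quantization is $\bigoplus_F V_F$. In the toric setting the sum includes the degenerate fibres.

There is a canonical map
$$R:H^0(X,L)\longrightarrow\bigoplus_F V_F.$$
It restricts a section to each Bohr–Sommerfeld fibre $F$ and projects it orthogonally onto $V_F$, using the Haar measure of the torus $F$.

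**Theorem.** *In both settings there are finitely many Bohr–Sommerfeld fibres, and $R$ is an isomorphism. Its inverse is the map that Chan and Suen define by the SYZ transform.*

This contains Theorems 1.1 and 1.2 of [CS]. Their hypothesis that $B$ is special is not needed.

### Previous results

Baier, Mourão and Nunes [BMN] treated abelian varieties by degenerating the complex structure. With Florentino they treated toric manifolds in the same way [BFMN].

For regular fibrations, the Riemann–Roch number equals the number of Bohr–Sommerfeld fibres. This is due to Andersen [A], with simpler proofs by Nohara [N] and by Hamilton, Karshon and Yoshida [HKY]. This count does not give a map between the two spaces.

Chan and Suen [CS] constructed the isomorphism through Witten–Morse theory on a space of fibrewise paths. Yoshida [Y] later constructed theta bases for more general fibrations by fibrewise Fourier series. His theorem assumes convergence of these series, for which he gives a sufficient condition.

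### What is new

The contribution is the proof. Its main point is that convergence needs no decay estimate and no prior information about $H^0(X,L)$. It follows from the fact that a convex function lies above its tangent planes. The steps of [CS], in the arXiv numbering, are replaced as follows.

| In [CS] | Here |
|---|---|
| Comparison of the Witten and Dolbeault complexes (2.11) | Laurent expansion |
| Topology of the components of the path space (4.6) | Injectivity of a strictly convex function's gradient |
| Extrema of rapidly decaying functions on each component (4.7) | One largest Laurent term |
| Rapid decay, using $H^0\ne0$ and a comparison of components (4.8) | Abel's lemma |
| Growth conditions, intersections at infinity and weak extendability (4.13–4.25) | Riemann's extension theorem and one maximum |

The fourth replacement also repairs a step. The arXiv proof of [CS, Proposition 4.8] asserts that a covering isomorphism between two components preserves the differential of the area function. For $B=\mathbb R/\mathbb Z$ and $\phi=x^2$, the two area functions are $x^2$ and $(x-\frac12)^2$, and no integer translation matches their differentials.

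Several ideas are borrowed. Fourier expansion is the classical approach to theta functions and is used in [CS, Y]. Looking at a maximum of the norm appears in [CS] and goes back to Guillemin and Sternberg [GS]. The toric facts in Section 4 are known (see [F], [N, §3.4] and [BGU, §7]), and we reprove them directly.

From complex analysis we use only the Laurent expansion on $(\mathbb C^*)^n$ and Riemann's extension theorem: a locally bounded holomorphic function extends across a proper analytic subset [R, Chapters I–II].

## 2. Laurent series

Let $Y=\mathbb C^n/\mathbb Z^n$, identified with $(\mathbb C^*)^n$ by $w$. Let $\Phi$ be a smooth real function on $\mathbb R^n$. Consider the line bundle on $Y$ with unit frame $\mathbf 1_\Phi$ and connection as in (1). For $m\in\mathbb Z^n$ put
$$\Phi_m=\Phi-\langle m,x\rangle,\qquad s_m=w^me^{-2\pi\Phi}\,\mathbf 1_\Phi=e^{-2\pi\Phi_m}e^{-2\pi i\langle m,y\rangle}\,\mathbf 1_\Phi .$$
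Then

$$|s_m|=e^{-2\pi\Phi_m},\qquad \nabla s_m=2\pi i\sum_j(\partial_j\Phi-m_j)\,dz_j\otimes s_m. \tag{3}$$

In particular $s_0$ is a holomorphic frame. So every holomorphic section has a unique Laurent expansion $s=\sum_m a_ms_m$, and $\sum_m\max_K|a_ms_m|<\infty$ for every compact set $K$.

On each torus $\{x=\text{const}\}$ this is a Fourier expansion. Its terms are therefore orthogonal there, and they satisfy Cauchy's inequality $|a_ms_m|\le\sup|s|$.

**Abel's lemma.** *If $|a_ms_m|\le1$ on $Y$ for every $m$, then $\sum_m a_ms_m$ converges absolutely and locally uniformly to a holomorphic section.*

*Proof.* Fix $r>0$ and let $C=\max_{|x|\le r+1}|\Phi|$. For $m\neq0$, the hypothesis at $x=(r+1)m/|m|$ gives $|a_m|\le e^{2\pi C}e^{-2\pi(r+1)|m|}$. Hence $|a_ms_m|\le e^{4\pi C}e^{-2\pi|m|}$ on $\{|x|\le r\}$, and this bound is summable over $m$. ∎

## 3. The semi-flat case

Since $\mathbb R^n$ is simply connected, a local potential continues to a potential $\Phi$ on all of $\mathbb R^n$. It is strictly convex, so $d\Phi$ is injective. The potentials on $\mathbb R^n$ are exactly the functions $\Phi_m+c$.

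We have $X=Y/\Gamma$, so $H^0(X,L)$ is the space of $\Gamma$-invariant holomorphic sections of the bundle of Section 2. For a potential $\psi=\Phi_m+c$ and $\gamma\in\Gamma$,

$$e^{-2\pi\psi}\mathbf 1_\psi=e^{-2\pi c}s_m,\qquad \gamma^*\big(e^{-2\pi\psi}\mathbf 1_\psi\big)=e^{-2\pi\psi\circ\gamma}\,\mathbf 1_{\psi\circ\gamma}. \tag{4}$$

The first identity follows from (1). The second holds because the frames are locally pulled back from $X$. Thus $\Gamma$ permutes the lines $\mathbb Cs_m$. By uniqueness of the expansion, *$\Gamma$ permutes the Laurent terms of any invariant section.*

By (1), the holonomies on the fibre over $x$ are $e^{-2\pi i\partial_j\Phi(x)}$. The Bohr–Sommerfeld fibres $F_p$ are therefore indexed by $p\in S/\Gamma$, where
$$S=\{b\in\mathbb R^n: d\Phi(b)\in\mathbb Z^n\}.$$
Fix a compact set $K\subset\mathbb R^n$ that maps onto $B$. Since $d\Phi$ is injective and bounded on $K$, the set $S\cap K$ is finite. Hence so is $S/\Gamma$.

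For $b\in S$ put
$$\psi_b(x)=\Phi(x)-\Phi(b)-\langle d\Phi(b),x-b\rangle,\qquad t_b=e^{-2\pi\psi_b}\,\mathbf 1_{\psi_b}.$$
These sections have three properties.

1. The section $t_b$ is a positive multiple of $s_{d\Phi(b)}$. Distinct points $b$ give distinct exponents.
2. We have $|t_b|\le1$, because $\psi_b\ge0$ by convexity.
3. We have $\gamma^*t_{\gamma b}=t_b$. This follows from (4), because $\psi_b$ is the unique potential whose value and differential vanish at $b$.

By (3), $t_b$ restricts to a unit parallel section $v_p$ on the fibre over $p=[b]$. By property 3, $v_p$ does not depend on the lift $b$. All other Laurent monomials are orthogonal to $t_b$ on this fibre. So if we write $Rs=\sum_pR_p(s)\,v_p$, then

$$R_{[b]}(s)\ \text{ is the coefficient of }t_b\text{ in the Laurent expansion of }s. \tag{5}$$

**$R$ is surjective.** For $p\in S/\Gamma$ put
$$\theta_p=\sum_{b\in S,\ [b]=p}t_b .$$
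By properties 1 and 2, this is a Laurent series whose terms have norm at most 1. It converges by Abel's lemma, and it is invariant by property 3. By (5), $R\theta_p=v_p$.

**$R$ is injective.** Let $s=\sum a_ms_m$ be invariant and nonzero. Consider the numbers
$$|a_ms_m|(x)=|a_m|\,e^{-2\pi\Phi_m(x)},\qquad m\in\mathbb Z^n,\ x\in\mathbb R^n .$$
Since $\Gamma$ permutes the terms of $s$, each of these numbers already occurs with $x\in K$. Since $\max_K|a_ms_m|\to0$ as $|m|\to\infty$, there is a largest one, attained say at $(m,b)$.

Then $a_m\ne0$, and $b$ minimizes $\Phi_m$ on $\mathbb R^n$. Hence $d\Phi(b)=m$, so $b\in S$. By (5), $R_{[b]}(s)\neq0$. ∎

## 4. The toric case

The open orbit is $Y$. There the homogeneous coordinates are $\sqrt{c_u}\,w^us_0$ for a holomorphic frame $s_0$ of $L$. Its norm is
$$|s_0|=\Big(\sum_u c_u|w^u|^2\Big)^{-1/2}=e^{-2\pi\Phi},$$
with $\Phi$ as in (2). Put $\mathbf 1_\Phi=e^{2\pi\Phi}s_0$. The connection (1) is unitary and makes $s_0$ holomorphic, so it is the Chern connection.

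Thus $L|_Y$ is the bundle of Section 2. In other words, $L$ is the extension to $X$ of the SYZ transform of the graph of $d\Phi$, denoted $\check L_\phi$ in [CS].

**Holomorphic sections.** By Riemann's extension theorem, $H^0(X,L)$ is the space of bounded holomorphic sections on $Y$. By (2), $\Phi$ differs from $h(x)=\max_{u\in P}\langle u,x\rangle$ by a bounded function. So $s_m$ is bounded exactly when $\langle m,\cdot\rangle\le h$, that is, when $m\in P$. By Cauchy's inequality, the $s_m$ with $m\in P\cap\mathbb Z^n$ form a basis of $H^0(X,L)$.

**Bohr–Sommerfeld fibres.** Let $\xi_j=\partial/\partial y_j$ be the generators of the torus action on $X$. By (2), (3) and continuity, each basis section has torus-invariant norm and satisfies

$$\nabla_{\xi_j}s_m=2\pi i(\mu_j-m_j)\,s_m\quad\text{on all of }X. \tag{6}$$

Let $F_\alpha=\mu^{-1}(\alpha)$. Since $L$ has no base points, some $s_m$ is nonzero along $F_\alpha$. By (6), the holonomy around an orbit of the $j$-th circle in $F_\alpha$ is $e^{-2\pi i\alpha_j}$. So $F_\alpha$ can be Bohr–Sommerfeld only if $\alpha\in\mathbb Z^n$.

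Conversely, let $m\in P\cap\mathbb Z^n$, and let $q\in X$ maximize $|s_m|$. At $q$ we have
$$0=\partial|s_m|^2=\langle\nabla s_m,s_m\rangle .$$
So $\nabla s_m$ vanishes at $q$, and (6) gives $\mu(q)=m$. Hence $v_m=s_m|_{F_m}$ is nonzero, and it is parallel by (6). The Bohr–Sommerfeld fibres are therefore exactly the $F_m$ with $m\in P\cap\mathbb Z^n$.

**The map $R$.** Let $k\ne m$ be lattice points of $P$, with $k_j\neq m_j$. On $F_k$, the skew-adjoint operator $\nabla_{\xi_j}$ kills $v_k$ and multiplies $s_m$ by $2\pi i(k_j-m_j)\ne0$. So $s_m|_{F_k}$ is orthogonal to $v_k$. Thus $Rs_m=v_m$, and $R$ takes a basis to a basis. ∎

## 5. The inverse of $R$ is the SYZ map

It remains to compare with the definitions in [CS, §2.3]. Their path space consists of the covectors $d\phi(x)+m$, $m\in\mathbb Z^n$, viewed as straight paths in the dual torus fibres. Over $\mathbb R^n$ it is the disjoint union of the graphs of $d\psi$, where $\psi$ runs over the potentials modulo constants.

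On the graph of $d\psi$, the differential $d\mathcal A$ of their area function equals $d\psi$. By (1), their SYZ transform of a function $f$ on the path space is
$$\mathcal F(f)=\sum_{m}f\big(d\phi(x)+m\big)\,e^{2\pi i\langle m,y\rangle}\mathbf 1_\phi=\sum_\psi(f\circ d\psi)\,\mathbf 1_\psi .$$

In the semi-flat case they send the generator of $V_{F_p}$ to $\mathcal F(e^{-2\pi\mathcal A_p})$. Here $\mathcal A_p$ is the primitive of $d\mathcal A$ on the component through the zero covector at $p$, normalized to vanish at that covector. The function $e^{-2\pi\mathcal A_p}$ is extended by zero to the other components.

Over $\mathbb R^n$, this component becomes the disjoint union of the graphs of $d\psi_b$ with $[b]=p$. The functions $\psi_b$ on these graphs form a $\Gamma$-invariant primitive with the required normalization. So they define $\mathcal A_p$, and
$$\mathcal F(e^{-2\pi\mathcal A_p})=\sum_{[b]=p}e^{-2\pi\psi_b}\mathbf 1_{\psi_b}=\theta_p=R^{-1}v_p .$$
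The rapid decay required in [CS] holds because the values of $e^{-2\pi\mathcal A_p}$ are the fibrewise Fourier coefficients of the smooth section $\theta_p$.

In the toric case they send the generator of $V_{F_m}$ to $\mathcal F(f_m)$, where $f_m$ equals $e^{-2\pi\Phi_m}$ on the graph of $d\Phi_m$ and zero elsewhere. This is $s_m=R^{-1}v_m$. The Theorem is proved. ∎

**Remark.** In the semi-flat case one may instead define the real quantization as the space of distributional sections parallel along the fibres. This gives the same space. Indeed, $\sum_m u_m(x)e^{-2\pi i\langle m,y\rangle}\mathbf 1_\Phi$ is parallel along the fibres exactly when $(\partial_j\Phi-m_j)u_m=0$ for all $j$ and $m$. The functions $\partial_j\Phi$ form a coordinate system. So $u_m$ is a multiple of the Dirac mass at the point where $d\Phi=m$, and is zero if there is no such point.

## 6. A complement: non-compact bases

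After their Theorem 4.10, Chan and Suen state that they expect a version for non-compact complete bases, under a suitable growth condition. Yoshida [Y] gives an $L^2$ version under his convergence hypothesis. Section 3 gives a version with no extra hypothesis on the metric.

Keep the semi-flat setting but drop compactness. For $s=\sum a_ms_m\in H^0(X,L)$, the function $N_s=\max_m|a_ms_m|$ descends to $B$. Write $c_0(S/\Gamma)$ for the space of families $(\lambda_p)$ such that, for each $\varepsilon>0$, only finitely many $p$ have $|\lambda_p|\ge\varepsilon$.

**Proposition.** *The map $s\mapsto(R_p(s))_p$ is an isomorphism from the space of holomorphic sections for which $N_s$ vanishes at infinity onto $c_0(S/\Gamma)$. On this space, $\sup_B N_s=\sup_p|R_p(s)|$.*

*Proof.* Suppose $s\ne0$ and $N_s$ vanishes at infinity. Choose a compact set $K\subset\mathbb R^n$ such that, outside its image in $B$, the function $N_s$ is smaller than one of its values. The injectivity argument of Section 3 then shows that $\sup N_s=|R_p(s)|$ for some $p$.

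We also have $|R_q(s)|\le N_s(q)$ for every $q\in S/\Gamma$. This gives the norm identity, and hence injectivity. It also gives $(R_q(s))_q\in c_0(S/\Gamma)$, because compact sets contain only finitely many Bohr–Sommerfeld points.

Conversely, let $(\lambda_p)\in c_0(S/\Gamma)$. The series $s=\sum_{b\in S}\lambda_{[b]}t_b$ has uniformly bounded terms, so it converges by Abel's lemma. It is invariant, and $R_p(s)=\lambda_p$.

If $N_s(x)\ge\varepsilon>0$, then $|\lambda_{[b]}|e^{-2\pi\psi_b(x)}\ge\varepsilon$ for some $b$. Up to the action of $\Gamma$, only finitely many $b$ can occur. For each of them the inequality confines $x$ to a compact set, because a convex function on $\mathbb R^n$ with a unique minimum point is proper. So $N_s$ vanishes at infinity on $B$. ∎
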